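# From Sobolev inequality to doubling by one integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korobenko, Maldonado and Rios proved, by an infinite iteration, that a weak Sobolev inequality forces the underlying measure to be doubling. We prove their theorem, in full generality, in a few lines and without iteration. The integral of the tent function $(r-d(\cdot,y))_+$ is a primitive of the volume $\mu(B(y,r))$. The Sobolev inequality says that a suitable root of this primitive grows at least linearly, and doubling follows.

## 1. The theorem and its background

Let $(X,d)$ be a metric space with a Borel measure $\mu$ such that $0<\mu(B)<\infty$ for every open ball $B$. Fix $1\le p<\infty$ and $1<\sigma<\infty$, and put
$$
q=p\sigma,\qquad \frac1Q=\frac1p-\frac1q .
$$
The *weak Sobolev inequality* on a ball $B$ of radius $\rho$ is
$$
\Big(\frac1{\mu(B)}\int_B|u|^q\,d\mu\Big)^{1/q}
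\le C_S\,\rho\,\Big(\frac1{\mu(B)}\int_B g^p\,d\mu\Big)^{1/p}
+C_S\Big(\frac1{\mu(B)}\int_B|u|^p\,d\mu\Big)^{1/p}. \tag{S}
$$
It is required for all $u\in N^{1,p}_0(B)$ and all upper gradients $g$ of $u$. Recall that a Borel function $g\ge0$ is an upper gradient of $u$ if $|u(a)-u(b)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints $a,b$. The space $N^{1,p}_0(B)$ consists of the $L^p$ functions on $X$ that vanish outside $B$ and have an upper gradient in $L^p$.

**Theorem.** *If (S) holds on $B(y,2R)$, then*
$$
\mu(B(y,2R))\le \big(3(Q+1)C_S\big)^{Q}\,\mu(B(y,R)).
$$
*In particular, if (S) holds on every ball, then $\mu$ is doubling, with a constant depending only on $p$, $\sigma$ and $C_S$.*

### Previous results

Apart from the value of the constant, this is the theorem of Korobenko, Maldonado and Rios [KMR], stated there for $\mathbb R^n$ and for metric spaces. They apply (S) to an infinite sequence of cutoff functions and obtain a nonlinear recursion between the measures of consecutive balls. They then iterate the recursion, evaluate an infinite product and pass to a limit. Their constant is $(2^{4+\sigma/(\sigma-1)}C_S)^Q$.

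Alvarado and Hajłasz [AH] use the same iteration for Sobolev–Poincaré inequalities, and it is developed further in [AGH] and [K]. A related iteration, with tent functions at dyadic radii, gives the earlier lower volume bounds of Akutagawa [A] and Carron [C] on manifolds. All the earlier proofs of the theorem for general $p$ that I know are iterations of this kind.

When $p=1$ there is a classical alternative. Thin cutoffs give an isoperimetric inequality for balls, which is a differential inequality for their volume. Martín [M2] uses such an inequality to study doubling under Poincaré inequalities with $L^1$ gradients. For $p>1$ that route is unavailable, because the $L^p$ norms of the gradients of thin cutoffs blow up. Martín [M1] also obtains lower volume bounds from a tent function and an integration, but under a different hypothesis, namely a pointwise inequality for rearrangements.

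### What is new

The contribution is the proof in Section 2. It works with the *primitive* of the volume instead of the volume itself. The two sides of (S) can then be compared at the *same* radius, for every $p\ge1$. There is consequently no sequence of radii, recursion, series, infinite product or iteration lemma. The only tools are Hölder's inequality, Fubini's theorem and the fundamental theorem of calculus.

Differentiating the integral of a truncation with respect to its level is a classical device in $L^\infty$ estimates for elliptic equations; see Hartman and Stampacchia [HS] and Ladyzhenskaya and Ural'tseva [LU, Ch. 2, Lemma 5.1]. We apply that idea to the distance function. No result from these sources is assumed.

## 2. The proof

We use the tent functions
$$
u_r(x)=(r-d(x,y))_+,\qquad 0<r\le R .
$$
The indicator $\mathbf 1_{B(y,r)}$ is an upper gradient of $u_r$. Indeed, along a curve parametrized by arc length, $u_r$ is $1$-Lipschitz. At points outside $B(y,r)$ it takes its minimum value $0$, so its derivative there vanishes whenever it exists. In particular $u_r\in N_0^{1,p}(B(y,2R))$.

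**Proof of the Theorem.** Multiplying $\mu$ by a constant, we may assume that $\mu(B(y,2R))=1$. Put $V(r)=\mu(B(y,r))$. Since $u_r=\int_0^r\mathbf 1_{B(y,t)}\,dt$, Fubini's theorem gives
$$
F(r):=\int u_r\,d\mu=\int_0^rV(t)\,dt. \tag{1}
$$
We have $0\le u_r\le R\,\mathbf 1_{B(y,r)}$. Hölder's inequality and (S), with $\rho=2R$ and $g=\mathbf 1_{B(y,r)}$, therefore give
$$
F(r)\le V(r)^{1-1/q}\,\|u_r\|_q\le A\,V(r)^{1+1/Q},\qquad A:=3C_SR. \tag{2}
$$
Define $G$ by $F=A\,G^{Q+1}$, so that (2) reads $G^Q\le V$. By (1), $G$ is positive and locally Lipschitz on $(0,R]$, and almost everywhere
$$
G^Q\le V=F'=A(Q+1)\,G^Q\,G'.
$$
Hence $G'\ge 1/(A(Q+1))$ almost everywhere. Integrating over $(0,R)$, we get
$$
V(R)^{1/Q}\ge G(R)\ge\frac{R}{A(Q+1)}. \tag{3}
$$
The right-hand side equals $1/(3(Q+1)C_S)$, which proves the theorem. $\blacksquare$

## 3. The other settings of [KMR]

### Euclidean space

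Here (S) is assumed for compactly supported Lipschitz functions, with $g=|\nabla u|$. If $\mu$ is absolutely continuous, the proof applies word for word.

For a general Borel measure, $|\nabla u|$ needs a convention at points where $u$ is not differentiable. The choice is irrelevant, because it suffices to assume (S) for $u\in C_c^\infty(B(y,2R))$. To see this, let $0<t<r\le R$. The mollifications of $u_t$ at scales less than $r-t$ are supported in $B(y,r)$, take values in $[0,R]$, and have gradient of length at most $1$. They converge uniformly to $u_t$. The argument for (2) thus gives $F(t)\le A\,V(r)^{1+1/Q}$. Letting $t\uparrow r$ gives (2), and the rest of the proof is unchanged.

### Dirichlet forms

Consider a strongly local regular Dirichlet form with energy measure $\Gamma$ and intrinsic metric $d$. As in [KMR, §3.1], assume that $d$ induces the given topology, that balls are relatively compact, and that (S) holds with $g=(d\Gamma(u,u)/d\mu)^{1/2}$.

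Under these assumptions, $u_t$ is a continuous, compactly supported function in the domain of the form, and $d\Gamma(u_t,u_t)\le d\mu$. This is Sturm's lemma [S, Lemma 1′], which [KMR] also uses. By locality, the gradient $g$ of $u_t$ satisfies $g\le\mathbf 1_{B(y,r)}$ almost everywhere when $t<r$. Again $F(t)\le A\,V(r)^{1+1/Q}$, and $t\uparrow r$ gives (2). The theorem follows with the same constant.

### The subelliptic variant

In [KMR, §3.2], tent functions need not be admissible, and a sequence of cutoffs is part of the hypothesis. Section 2 does not apply to this variant, but iteration can still be avoided: one well-chosen cutoff is enough.

Let $\mu$ be Lebesgue measure, normalized so that $\mu(B(y,2R))=1$. As in the proof in [KMR], we use (S) on $B(y,2R)$. The hypothesis supplies constants $s>Q$, $K>0$, $N>1$ and admissible functions $0\le\psi_j\le1$, $j\ge1$, with supports $E_j\subset B(y,R)$, such that:

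- $\psi_j=1$ on $E_{j+1}$ and on a ball independent of $j$;
- the subelliptic gradient $g_j$ of $\psi_j$ vanishes off $E_j$, and $\|g_j\|_{L^s(\mu)}\le KN^j/R$.

Put $a_j=\mu(E_j)\le 1$, $\delta=1/Q-1/s>0$ and $M=(2K+1)C_S$. By (S) and Hölder's inequality,
$$
a_{j+1}^{1/q}\le MN^j a_j^{1/p-1/s}=MN^ja_j^{\delta}\,a_j^{1/q}.
$$
The numbers $a_j$ have a positive lower bound, so $N^ja_j^\delta$ attains its minimum at some $j$. For this $j$ we have $a_{j+1}\ge N^{-1/\delta}a_j$, and therefore
$$
N^{-1/(q\delta)}\le MN^ja_j^\delta\le MNa_1^\delta\le MN\,\mu(B(y,R))^\delta .
$$
This is the doubling inequality, with a constant depending only on $p,\sigma,s,K,N$ and $C_S$.

## 4. A remark on the constant

The argument of Section 2 loses very little. With one more use of Hölder's inequality, it gives
$$
\mu(B(y,2R))\le\big((2Q+3)C_S\big)^Q\,\mu(B(y,R)). \tag{4}
$$
To prove this, put $\tau=C_SV(R)^{1/Q}$. We must show that $\tau\ge1/(2Q+3)$, so we may assume that $\tau<1$. Since $C_S\|u_r\|_p\le\tau\|u_r\|_q$, the last term of (S) can be absorbed into the left-hand side. Thus (2) holds with $A=2C_SR/(1-\tau)$. Then (3) becomes $2(Q+1)\tau\ge1-\tau$, which is (4).

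For example, take Lebesgue measure on $\mathbb R^n$ with $n\ge2$, $p=1$ and $\sigma=n/(n-1)$, so that $Q=n$. The classical sharp Sobolev inequality
$$
\|u\|_{n/(n-1)}\le n^{-1}|B(0,1)|^{-1/n}\,\|\nabla u\|_1
$$
gives (S) with $C_S=1/n$. The constant in (4) is then $(2+3/n)^n\le e^{3/2}\,2^n$. This is within an absolute factor of the true doubling constant $2^n$, in every dimension. The constant from [KMR] in this example is $(2^{n+4}/n)^n$. The improvement is not uniform in the parameters: for fixed $\sigma$ and large $p$, the constant from [KMR] is smaller.

## References

[A] K. Akutagawa, *Yamabe metrics of positive scalar curvature and conformally flat manifolds*, Differential Geom. Appl. 4 (1994), 239–258.

[AGH] R. Alvarado, P. Górka, P. Hajłasz, *Sobolev embedding for $M^{1,p}$ spaces is equivalent to a lower bound of the measure*, arXiv:1903.05793.

[AH] R. Alvarado, P. Hajłasz, *A note on metric-measure spaces supporting Poincaré inequalities*, arXiv:1902.10876.

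[C] G. Carron, *Inégalités isopérimétriques de Faber–Krahn et conséquences*, Actes de la Table Ronde de Géométrie Différentielle (Luminy, 1992), Sémin. Congr. 1, Soc. Math. France, 1996, 205–232.

[HS] P. Hartman, G. Stampacchia, *On some non-linear elliptic differential-functional equations*, Acta Math. 115 (1966), 271–310.

[K] L. Korobenko, *Orlicz Sobolev inequalities and the doubling condition*, arXiv:1906.04088.

[KMR] L. Korobenko, D. Maldonado, C. Rios, *From Sobolev inequality to doubling*, Proc. Amer. Math. Soc. 143 (2015), 4017–4028; arXiv:1312.0277.

[LU] O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[M1] J. Martín, *Oscillation inequalities, lower ball growth and Sobolev embeddings on metric measure spaces*, arXiv:2606.26051.

[M2] J. Martín, *Poincaré inequalities, logarithmic growth and doubling*, arXiv:2610.16486.

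[S] K.-T. Sturm, *Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties*, J. Reine Angew. Math. 456 (1994), 173–196.
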